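\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}
\title{\Large On the topological entropy of a composition of Gaussian random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F=f_m\circ\dots\circ f_1$ be a composition of $m$ independent stationary isotropic Gaussian maps of $\R^N$, so that the Jacobian of $F$ at a point is a product of $m$ real Ginibre matrices. For fixed $m$ and gain $\sigma>1$, we prove that the topological entropy satisfies
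\begin{equation*}
\frac{\htop(F)}{N}\to m\left(\log\sigma-\frac12+\frac1{2\sigma^2}\right),\qquad N\to\infty,
\end{equation*}
in probability. For $\sigma\le1$ the limit is zero. The limit equals the exponential growth rate of the mean number of fixed points, which Ipsen and Forrester obtained from the real spectrum of the product. This establishes for their model an exact form of the correspondence between equilibria and chaos conjectured by Wainrib and Touboul. The proof constructs a finite family of unstable discs which is closed under the dynamics.
\end{abstract}

\section{Introduction}
The study of large systems with random interactions goes back to May \cite{May72}, who showed that an equilibrium with a random Jacobian loses its stability at a sharp threshold. What happens beyond the threshold depends on the nonlinearity, and random matrix theory has approached this mainly by counting equilibria \cite{WT13,FK16}. We work with the discrete time model of Ipsen and Forrester \cite{IF18}. Let $f_1,\dots,f_m:\R^N\to\R^N$ be independent centred Gaussian maps, each with covariance
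\begin{equation}
\E\big(f_{l,i}(x)f_{l,j}(y)\big)=\frac{\delta_{ij}}{N}\int e^{-a|x-y|^2/2}\,\nu(da),\qquad \sigma^2:=\int a\,\nu(da)>0. \label{cov}
\end{equation}
Here $\nu$ is a fixed finite measure on $[0,\infty)$. By Schoenberg's theorem every continuous radial covariance valid in all dimensions is such a mixture. We assume that $\nu$ has compact support, which makes the maps analytic. The dynamical system is $x\mapsto F(x)$, where $F=f_m\circ\dots\circ f_1$ is sampled once and then iterated.

The Jacobian $DF(x)$ is distributed as $\sigma^mN^{-m/2}G_1\dots G_m$, where the $G_i$ are independent matrices of standard real Gaussians. By the Kac--Rice formula, the mean number of fixed points of $F$ is an explicit multiple of the density of real eigenvalues of such a product. That density was computed by Forrester and Ipsen \cite{FI16} and its limit was established by Simm \cite{Sim17}. From these results it was found in \cite{IF18} that
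\begin{equation}
\frac1N\log\E\big(\#\{x:F(x)=x\}\big)\to m\Sigma,\qquad
\Sigma:=\begin{cases}\log\sigma-\frac12+\frac1{2\sigma^2},&\sigma>1,\\ 0,&\sigma\le1.\end{cases} \label{complexity}
\end{equation}
The purpose of such counts is to learn about the dynamics, but it is not clear in advance that they say anything about it. Our first result shows that \eqref{complexity} measures exactly how chaotic the system is. Recall that the topological entropy is the exponential growth rate, as $n\to\infty$, of the number of orbits of length $n$ that can be distinguished at a small fixed resolution. We write $\htop(F)$ for its supremum over compact sets which $F$ maps into themselves.

\begin{theorem}\label{th:main}
Fix $m\ge1$ and $\nu$ as in \eqref{cov}. Then, in probability,
\begin{equation}
\frac{\htop(F)}{N}\to m\Sigma,\qquad N\to\infty. \label{main}
\end{equation}
\end{theorem}

Thus extensive chaos begins precisely at May's threshold, with entropy per step and per layer close to $N(\sigma-1)^2$, and the covariance enters only through $\sigma$. In \eqref{main} time tends to infinity first, for a fixed realization in a fixed dimension, and no noise is added.

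The transition to chaos in random systems was predicted by mean-field theory in \cite{SCS88}. Wainrib and Touboul \cite{WT13} noticed that the complexity of equilibria of a random neural network scales like its top Lyapunov exponent near the transition, and conjectured a general correspondence between the two kinds of complexity. Later work has mostly treated the two sides separately. The typical number of equilibria is studied in \cite{Kiv22,LLR26}. Lyapunov spectra of networks are computed numerically in \cite{EWA23} and by mean-field methods in \cite{Cla26,WD26}. A comparison in a solvable continuous time model found that the attractor need not resemble the most numerous equilibria \cite{FPRU25}. I am not aware of an earlier determination of the topological entropy of the model \eqref{cov}, or of a proof that it equals the complexity.

Our second result describes the invariant measures which carry the entropy. Measures as in its statement exist by the variational principle.

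\begin{theorem}\label{th:lyap}
Let $\sigma>1$. For every $\epsilon>0$ there is $\epsilon'>0$ such that the following holds with probability tending to one. Every ergodic $F$-invariant probability measure $\mu$ with entropy $h_\mu\ge\htop(F)-\epsilon'N$ has between $(1-\sigma^{-2}-\epsilon)N$ and $(1-\sigma^{-2}+\epsilon)N$ positive Lyapunov exponents, and their sum is within $\epsilon N$ of $h_\mu$.
\end{theorem}

The agreement of \eqref{complexity} and \eqref{main} reflects the equivalence between products and powers of Ginibre matrices \cite{AGT10,BNS12}, which is also visible in the real spectrum \cite{Sim17}. At a fixed point the derivative of an iterate is a power, while along other orbits it is a product of correlated factors. We show that its singular values have the same limiting law along \emph{every} orbit. Ruelle's inequality then gives the upper bound in \eqref{main}.

The lower bound is the main difficulty. A limiting law for finite products does not control infinite time, because a single direction lost at each step would exhaust all $N$ of them. The usual hyperbolic horseshoe is also hard to reach, since the limiting Lyapunov spectrum has no gap at zero. We follow instead small analytic discs of dimension proportional to $N$ over a fixed time $T$. Such discs are described, to the accuracy we need, by polynomially many parameters. We show that if most orbits from a disc expand correctly, then the same is true for most of the discs into which its image breaks up. To prove this for all discs at once, we sample many more orbits than a disc has parameters. The nonlinearity spreads the samples so well that each of their Jacobians keeps a Gaussian component independent of all the others.

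Several ingredients are classical: Perron's method for invariant manifolds \cite{KH95}, sequential Gaussian conditioning as in \cite{Bol14}, regularization by a small Ginibre matrix \cite{Sni02}, and the net argument for rectangular matrices \cite{LPRT05}.

\section{Jacobians and Fuss--Catalan laws}
In this section we describe products of Jacobians of the maps $f_l$, uniformly in the points where they are evaluated. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $s_1\ge s_2\ge\dots$ for singular values and $P_E$ for the orthogonal projection on $E$. We begin with the known result for independent factors.

\begin{theorem}[\cite{BBCC11,Tuc10,HM13}]\label{th:FC}
The limiting law of the squared singular values of $N^{-t/2}G_1\dots G_t$ is the Fuss--Catalan law $\pi_t$. It has mean one and a density which is positive exactly on $(0,(t+1)^{t+1}/t^t)$. As $t\to\infty$, its image under $y\mapsto y^{1/t}$ converges weakly to the uniform law on $[0,1]$.
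\end{theorem}

The last statement is a form of Newman's triangle law \cite{New86}. If $q_t(u)$ is the upper $u$-quantile of $\sigma^t\sqrt y$ under $\pi_t(dy)$, it gives
\begin{equation}
\frac1t\log q_t(u)\to\lambda(u):=\log\sigma+\frac12\log(1-u),\qquad q_t(u)\le\sigma^t\sqrt{e(t+1)}, \label{triangle}
\end{equation}
for $0<u<1$. Integration shows that $\int_0^1\max(\lambda,0)\,du=\Sigma$.

\begin{lemma}\label{lem:bounds}
There are constants $B\ge5$ and $\Lambda\ge\max(2,\sigma)$ such that, with probability tending to one, each $f_l$ has the following properties. It maps $\B=\{x\in\R^N:|x|\le B\}$ into $\{|x|\le B-1\}$, it satisfies $|f_l(x)|\le|x|-1$ outside $\B$, and it extends to an entire map with $\|Df_l\|,\|D^2f_l\|\le\Lambda$ on the complex ball $|z|\le B+1$.
\end{lemma}
\begin{proof}
The covariance is entire, and hence so is $f=f_l$. For complex $|u|\le1$ and $|z|\le n$, the increments of $\mathrm{Re}\langle u,f(z)\rangle$ have variance at most $C_n(|u-u'|^2+|z-z'|^2)/N$. The Sudakov--Fernique inequality and Gaussian concentration \cite{AT07} give
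\begin{equation*}
\mathbb P\Big(\sup_{|z|\le n}|f(z)|>C_n'+v\Big)\le e^{-c_nNv^2}.
\end{equation*}
By stationarity the case $n=1$ applies to every real ball of radius one. The real ball of radius $n$ is covered by $(3n)^N$ of these. A union bound therefore gives $|f(x)|\le C\sqrt{\log(2+|x|)}$ for all real $x$, with probability tending to one. This determines $B$. The derivative bounds follow from the case $n=B+2$ and Cauchy's estimates.
\end{proof}

Extend the sequence of maps by $f_{t+m}=f_t$ for $t\in\mathbb Z$, and put $f^t=f_t\circ\dots\circ f_1$. For any points $z_t\in\B$, not necessarily forming an orbit, write
\begin{equation*}
J_t=Df_{t+1}(z_t),\qquad \Pi_{r,t}=J_{t-1}\cdots J_r,\qquad \Pi_{t,t}=I.
\end{equation*}

\begin{lemma}\label{lem:uniform}
There are events $\Omega_N$, with probability tending to one, on which lemma \ref{lem:bounds} holds and the following limits hold uniformly in the realization and in the points $z_t\in\B$.
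\begin{itemize}
\item[(a)] For fixed $r<t$, the empirical law of the squared singular values of $\sigma^{r-t}\Pi_{r,t}$ converges to $\pi_{t-r}$, together with its moments.
\item[(b)] For fixed $T\ge1$, $r,t\ge0$ and continuous $g$, with $A=\Pi_{-T,0}$,
\begin{equation*}
\frac1N\mathrm{Tr}\big(\Pi_{0,t}\,g(AA^\tp)\,\Pi_{0,r}^\tp\big)\to1_{r=t}\,\sigma^{2t}\int g(\sigma^{2T}y)\,\pi_T(dy).
\end{equation*}
\end{itemize}
\end{lemma}
\begin{proof}
Since $\|J_t\|\le\Lambda$, polynomial approximation and a diagonal argument reduce the claim to the normalized trace of one word in the $J_t$ and $J_t^\tp$. First fix the finitely many points involved, and let $P$ be the projection orthogonal to all of them. Differentiating \eqref{cov} shows that the $J_tP$ are jointly distributed as $\tilde G_tP$, where the $\tilde G_t$ are centred Gaussian matrices with
\begin{equation*}
\E\big((\tilde G_r)_{ij}(\tilde G_t)_{i'j'}\big)=N^{-1}\Gamma_{rt}\,\delta_{ii'}\delta_{jj'},\qquad \Gamma_{tt}=\sigma^2.
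\end{equation*}
The corank of $P$ is bounded. By the genus expansion \cite{NS06}, the normalized trace is therefore within $o(1)$ in probability, uniformly in the points, of a sum over non-crossing pairings. Each pair consists of a letter $J_r$ and a letter $J_t^\tp$, and has weight $\Gamma_{rt}$.

Regard $J_t$ as a step from level $t$ to level $t+1$, and $J_t^\tp$ as the reverse step. Read from right to left, the words in (a) and (b) are paths. The letters enclosed by a pair are paired among themselves, so they contain equally many upward and downward steps. The two letters of the pair therefore have the same index. Only the weights $\Gamma_{tt}$ occur, and the sum is the same as for independent matrices. This gives the stated limits. When $r\ne t$ in (b) there are no pairings.

On the convex set where all $\|J_t\|\le\Lambda$, the normalized trace is $CN^{-1/2}$-Lipschitz in the Hilbert--Schmidt norm. Gaussian concentration, applied to a Lipschitz extension, bounds the probability of a fixed deviation on this set by $e^{-cN^2}$. Finally, $Df_l$ is $\Lambda$-Lipschitz on $\B$ in the operator norm, so it suffices to take a union bound over a net of $e^{O(N)}$ choices of the points.
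\end{proof}

\section{Unstable discs}\label{sec:discs}
We now set up the geometry for the lower bound. Let $\sigma>1$ and $\epsilon>0$. Choose a small $\gamma\in(0,\frac14\log\sigma)$, define $\theta$ by $\lambda(\theta)=5\gamma/4$, and choose $0<\beta<\min(\theta,1-\theta)$ so that
\begin{equation*}
\lambda(\theta+\beta)>\gamma,\qquad \lambda(\theta-\beta)<\tfrac32\gamma,\qquad \int_\beta^{\theta+\beta}\lambda(u)\,du>\Sigma-\epsilon.
\end{equation*}
Fix $0<\alpha<\min(\gamma,\epsilon)$, let $T$ be a large multiple of $m$, and set
\begin{equation*}
k=\lfloor\theta N\rfloor,\qquad b=\lfloor\beta N\rfloor,\qquad K=e^{T^{3/4}},\qquad R=e^{-\alpha T},\qquad\delta=R^2.
\end{equation*}
Constants $C,c$ do not depend on $T$ or $N$, while $C_T$ may depend on $T$. We take $T$ large and then let $N\to\infty$, and $o(1)$ refers to the second limit. We shall often use that any fixed power of $K$ is negligible against $e^{cT}$.

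In this section we work on $\Omega_N$. By lemma \ref{lem:uniform} and \eqref{triangle}, for all points in $\B$ and $0\le r\le t\le T$,
\begin{equation}
\begin{gathered}
s_{k+b}(\Pi_{r,t})\ge C^{-1}e^{\gamma(t-r)},\qquad s_{k-b+1}(\Pi_{r,t})\le Ce^{3\gamma(t-r)/2},\\
\prod_{i=b+1}^{k+b}s_i(\Pi_{1,T})\ge e^{NT(\Sigma-\epsilon)},\qquad\max_{0\le j<T}\|J_j\|\le\Lambda.
\end{gathered}\label{macro}
\end{equation}
The next definition involves a constant $\rho>0$, independent of $T$, which is fixed in lemma \ref{lem:spread}.

\begin{definition}
A \emph{block} consists of a point $x_0\in\B$ and a $k$-plane $E_0\subset\R^N$. Put $x_t=f^t(x_0)$, evaluate $J_t$ along this orbit, and let $P_t$ be the projection on $E_t=\Pi_{0,t}E_0$. Consider the conditions, for all $0\le r\le t\le T$,
\begin{align}
&|\Pi_{r,t}u|\ge(nK)^{-1}e^{\gamma(t-r)}|u|\quad\text{for }u\in E_r,\tag{G1}\\
&\|(I-P_t)\Pi_{r,t}\|\le nKe^{3\gamma(t-r)/2},\tag{G2}\\
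&|\det(\Pi_{0,T}|_{E_0})|\ge(nK)^{-N}e^{NT(\Sigma-\epsilon)},\tag{G3}\\
&|x_r-x_t|\ge\rho/n\quad\text{if }r<t<T.\tag{G4}
\end{align}
The block is \emph{good} if they hold with $n=2$, and \emph{very good} if they hold with $n=1$.
\end{definition}

The normal rate in (G2) exceeds the tangential rate in (G1), so no spectral gap is asserted. What matters is that it is less than twice the tangential rate.

If $x_0$ and $P_0$ of a very good block are moved by $v$, then the points $x_t$, the products $\Pi_{r,t}$ and, by (G1), the projections $P_t$ move by at most $e^{CT}v$. Hence there is $C_0>0$ such that the block remains good when $v\le e^{-C_0T}$. We put $\eta=e^{-C_0T}\Lambda^{-10T}$.

\begin{definition}
A \emph{disc} is a holomorphic map $\phi$ from $\{w\in E\otimes\mathbb C:|w|<R\}$ to $\mathbb C^N$, where $E$ is a $k$-plane, which is real on $E$ and satisfies $|\phi(w)-x-w|\le KR^{3/2}$ for some real $x$ with $|x|\le B-1$. It is \emph{tight} if this holds with $R^{3/2}$ in place of $KR^{3/2}$. A parameter $y\in E$ with $|y|\le2\delta$ is (very) good if the block $(\phi(y),D\phi(y)E)$ is.
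\end{definition}

Cauchy's estimates give, for $|w|\le R/2$,
\begin{equation}
\|D\phi(w)-I\|\le CKR^{1/2},\qquad\|D^2\phi(w)\|\le CKR^{-1/2}, \label{cauchy}
\end{equation}
without the factors $K$ if $\phi$ is tight. We measure the distance between two orbits by
\begin{equation*}
d=\max_{0\le t\le T}e^{\gamma(T-t)}|x_t-\tilde x_t|.
\end{equation*}

\begin{lemma}\label{lem:child}
Let $y$ be a good parameter of a disc $\phi$, with orbit $x_t$. Let $\psi$ be holomorphic on $\{w\in E\otimes\mathbb C:|w|<4\delta\}$ and real on $E$, with $|\psi-\phi|\le\eta$. For each $w\in E_T\otimes\mathbb C$ with $|w|<R$ there is exactly one $z=z(w)$ with $|z|\le\delta$ such that the orbit of $\psi(y+z)$ is at distance $d\le K^2R$ from $(x_t)$ and
\begin{equation*}
P_T\big(f^T\psi(y+z)-x_T\big)=w.
\end{equation*}
The map $\psi_y(w):=f^T\psi(y+z(w))$ is a tight disc over $E_T$, and $z(w)$ is real for real $w$. Moreover
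\begin{equation}
d\le K^2|w|+\Lambda^{4T}\eta,\qquad|\psi_y-\phi_y|\le\Lambda^{4T}\eta, \label{childbounds}
\end{equation}
and $d\le K^2|w|$ when $\psi=\phi$.
\end{lemma}
\begin{proof}
The deviations $\Delta_t=f^t\psi(y+z)-x_t$ must satisfy
\begin{equation}
\Delta_0=D\phi(y)z+n_{-1},\qquad\Delta_{t+1}=J_t\Delta_t+n_t,\qquad P_T\Delta_T=w, \label{bvp}
\end{equation}
where $n_{-1}=\psi(y+z)-\phi(y)-D\phi(y)z$ and $n_t=f_{t+1}(x_t+\Delta_t)-x_{t+1}-J_t\Delta_t$. Give $(z,\Delta)$ the norm $\max(e^{\gamma T}|z|,\max_te^{\gamma(T-t)}|\Delta_t|)$.

First regard the $n_t$ as given, with $|n_{-1}|\le\kappa_0e^{-2\gamma T}$ and $|n_t|\le\kappa_1e^{-2\gamma(T-t)}$ for $t\ge0$. The normal part of a solution is $v_t=(I-P_t)\sum_{r=0}^t\Pi_{r,t}n_{r-1}$, so (G2) gives
\begin{equation}
|v_t|\le2Ke^{-2\gamma(T-t)}\big(\kappa_0e^{-\gamma t/2}+T\kappa_1\big). \label{normal}
\end{equation}
The tangential part $u_t=P_t\Delta_t$ satisfies $u_{t+1}=J_tu_t+P_{t+1}(J_tv_t+n_t)$. Solving backwards from $u_T=w$ and using (G1), we get
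\begin{equation*}
|u_t|\le e^{-\gamma(T-t)}\big(2K|w|+K^3(\kappa_0+\kappa_1)\big).
\end{equation*}
Finally $z$ is determined by $D\phi(y)z=u_0-P_0n_{-1}$. The linear problem thus has a unique solution, of norm at most $5K|w|+K^4(\kappa_0+\kappa_1)$.

Now let $(z,\Delta)$ range over the ball of radius $3K^2R$. There $|z|\le\delta$, because $\alpha<\gamma$. By \eqref{cauchy} and lemma \ref{lem:bounds} we may take
\begin{equation*}
\kappa_0=CK^5R^{3/2}+\eta e^{2\gamma T},\qquad\kappa_1=CK^4R^2.
\end{equation*}
In the same weighted norms, the $n_t$ depend on $(z,\Delta)$ with Lipschitz constant at most $CK^3R^{1/2}+C\eta e^{\gamma T}/\delta$. Hence solving the linear problem defines a $\frac12$-contraction of this ball into the ball of radius $K^2R$. Its fixed point is holomorphic in $w$ and real for real $w$.

Any solution with $|z|\le\delta$ and $d\le K^2R$ has $|z|\le2(|\Delta_0|+\eta)$, so it lies in the larger ball. This proves uniqueness. By \eqref{normal}, $|\psi_y(w)-x_T-w|=|v_T|\le R^{3/2}$. The fixed point is $10K$-Lipschitz in $w$, it moves by at most $2K^4e^{2\gamma T}\eta$ when $\psi$ is replaced by $\phi$, and it vanishes when $\psi=\phi$ and $w=0$. This gives \eqref{childbounds}.
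\end{proof}

We call $\psi_y$ a \emph{child} of $\psi$. We record a consequence of uniqueness. If $\tilde y\in E$, $|\tilde y|\le4\delta$, and the orbit of $\phi(\tilde y)$ is at distance $d\le R/2$ from that of $\phi(y)$, then $|\tilde y-y|\le2de^{-\gamma T}\le\delta$. So, for $\psi=\phi$,
\begin{equation}
\tilde y=y+z(w),\qquad f^T\phi(\tilde y)=\phi_y(w),\qquad\text{where }w=P_T(f^T\phi(\tilde y)-x_T),\quad|w|\le d. \label{sheet}
\end{equation}

Next we show that the plane of a child is stretched by every possible future. Put $c_0^2=(1-\sigma^{-1})/8$. Call a plane $E$ \emph{generic} if
\begin{equation}
\|WP_E\|_{\HS}\ge c_0\sqrt N\sigma^t\qquad\text{for }W=\Pi_{0,t}\text{ and }W=\Pi_{0,t}-\Pi_{0,r}\ (0\le r<t), \label{generic}
\end{equation}
for all $0\le t<2T$ and all choices of points in $\B$.

\begin{lemma}\label{lem:generic}
If $\|(I-P_E)A\|\le K^2e^{3\gamma T/2}$ for some product $A=\Pi_{-T,0}$ of Jacobians at points of $\B$, then $E$ is generic.
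\end{lemma}
\begin{proof}
Let $0\le g\le1$ be continuous, equal to zero on $[0,\sigma^T]$ and to one on $[2\sigma^T,\infty)$. Put $H=g(AA^\tp)$. Then $\|(I-P_E)H\|\le K^2e^{3\gamma T/2}\sigma^{-T/2}\le c_0/4$. By theorem \ref{th:FC}, $\pi_T([2\sigma^{-T},\infty))\to1-\sigma^{-1}$. Lemma \ref{lem:uniform}(b) therefore gives $\|WH\|_{\HS}\ge2c_0\sqrt N\sigma^t$ and $\|W\|_{\HS}\le2\sqrt N\sigma^t$. The claim follows from
\begin{equation*}
\|WP_E\|_{\HS}\ge\|WP_EH\|_{\HS}\ge\|WH\|_{\HS}-\|W\|_{\HS}\|(I-P_E)H\|.\qedhere
\end{equation*}
\end{proof}

Since $m$ divides $T$, it follows from (G2) that the final plane $E_T$ of a good block is generic. So is any plane whose projection is within $\eta$ of $P_T$.

It remains to discretize. Say that discs $\phi,\phi'$ over $E,E'$ are \emph{$v$-close} if $\|P_E-P_{E'}\|\le v$ and $|\phi(P_Ew)-\phi'(P_{E'}w)|\le v$ for all $w\in\mathbb C^N$ with $|w|\le4\delta$. Fix an integer $\ell$, independent of $T$, with $(4R)^\ell\le\eta/4$ for large $T$. By Cauchy's estimates, the Taylor polynomial $\phi^{[\ell]}$ of degree $\ell$ of a tight disc $\phi$ is a disc, and is $\eta/2$-close to $\phi$. The pairs $(P_E,\phi^{[\ell]}\circ P_E)$ form a bounded set in a normed space of dimension $O(N^{\ell+1})$. Hence there is a deterministic family $\mathcal N$ of discs such that
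\begin{equation}
\#\mathcal N\le\exp(N^{\ell+2}),\qquad\text{every tight disc is $\eta$-close to a member of }\mathcal N. \label{net}
\end{equation}

A \emph{sample} of a disc over $E$ is the parameter $y=\delta P_E\xi$, where $\xi\sim N(0,I_N/N)$ is independent of the maps. It counts as not good if $|\xi|>2$. With the maps fixed, let $\mathsf p(\phi)$ and $\mathsf p^*(\phi)$ be the probabilities that a sample is good and very good, respectively. For $v$-close discs, the blocks with the same $\xi$ differ by at most $Cv/\delta$. By the choice of $\eta$,
\begin{equation}
\mathsf p(\phi')\ge\mathsf p^*(\phi)\qquad\text{whenever $\phi,\phi'$ are $\Lambda^{5T}\eta$-close}. \label{transfer}
\end{equation}
We call $\phi\in\mathcal N$ \emph{alive} if its plane is generic and $\mathsf p(\phi)\ge0.9$.

\section{Asymptotic analysis}
Both theorems follow from the results above and the next proposition, which says that being alive is inherited.

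\begin{proposition}\label{prop:closure}
With probability tending to one, $\Omega_N$ holds and so do the following.
\begin{itemize}
\item[(i)] Some disc in $\mathcal N$ is alive.
\item[(ii)] For every $\phi\in\mathcal N$ with a generic plane, averaging over a sample $y$ of $\phi$,
\begin{equation}
\E_y\Big(1_{\{y\text{ good}\}}\big(1-\mathsf p^*(\phi_y^{[\ell]})\big)\Big)\le\frac1{100}. \label{closure}
\end{equation}
\end{itemize}
\end{proposition}

We first deduce the theorems from it.

\begin{proof}[Proof of theorems \ref{th:main} and \ref{th:lyap}]
We begin with the upper bound, for any $\sigma>0$. On $\Omega_N$ every orbit enters $\B$ and stays there, so all invariant measures are supported in $\B$. Let $\mu$ be ergodic, with $j$ positive Lyapunov exponents whose sum is $S_\mu$. Ruelle's inequality \cite{Rue78} states that $h_\mu\le S_\mu$. By submultiplicativity of exterior powers, for any multiple $t$ of $m$,
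\begin{equation*}
S_\mu\le\frac mt\sup\sum_{i\le j}\max\big(\log s_i(\Pi_{0,t}),-t\big),
\end{equation*}
where the supremum is over points in $\B$. Take $t$ large and then $N$ large. Lemma \ref{lem:uniform}(a) and \eqref{triangle} give, for any $\epsilon>0$ and uniformly in $\mu$,
\begin{equation}
h_\mu\le S_\mu\le mN\big(\Psi(j/N)+\epsilon\big),\qquad\Psi(u):=\int_0^u\max(\lambda(v),-1)\,dv. \label{upper}
\end{equation}
The maximum of $\Psi$ is $\Sigma$, so the variational principle gives $\htop(F)\le mN(\Sigma+\epsilon)$. This proves theorem \ref{th:main} for $\sigma\le1$.

For the lower bound let $\sigma>1$, and assume the conclusions of proposition \ref{prop:closure}. Let $\psi$ be a disc which is $\eta$-close to an alive disc $\phi$ over $E$. After composing with the projection on its own plane, $\psi$ may be used in lemma \ref{lem:child}. Let $S$ be the set of good parameters $y$ of $\phi$ with $\mathsf p^*(\phi_y^{[\ell]})\ge0.9$. By \eqref{closure} and Markov's inequality, a sample lies in $S$ with probability at least $0.8$.

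For $y\in S$, choose $\phi'\in\mathcal N$ which is $\eta$-close to the child $\psi_y$. By \eqref{childbounds}, $\phi'$ is $\Lambda^{5T}\eta$-close to $\phi_y^{[\ell]}$, and so $\mathsf p(\phi')\ge0.9$ by \eqref{transfer}. Its plane is generic by lemma \ref{lem:generic}. Thus \emph{each child $\psi_y$ with $y\in S$ is again $\eta$-close to an alive disc}.

Let $S_0$ be a maximal subset of $S$ for which the orbits of the points $\phi(y)$ are at mutual distances greater than $R/2$. By \eqref{sheet}, the parameters in $S$ within distance $R/2$ of a given $y\in S_0$ are mapped injectively by $f^T\phi$ into $\phi_y(\{w\in E_T:|w|\le R/2\})$. By \eqref{cauchy} this set has $k$-volume at most $(2\pi e/k)^{k/2}R^k$. By (G3), the Jacobian determinant of $f^T\phi$ on $S$ is at least $2^{-k}(2K)^{-N}e^{NT(\Sigma-\epsilon)}$. The bound on the Gaussian density shows that $S$ has Lebesgue measure at least $0.8(2\pi\delta^2/N)^{k/2}$. The area formula now gives
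\begin{equation}
\#S_0\ge(cR)^k(2K)^{-N}e^{NT(\Sigma-\epsilon)}\ge e^{NT(\Sigma-3\epsilon)}. \label{count}
\end{equation}

Start from the alive disc in (i), pass to its children indexed by $S_0$, and repeat. This produces an infinite tree of discs. By lemma \ref{lem:child}, a point of a child with real parameter $|w|\le4\delta$ is the exact image under $f^T$ of a point of its parent with parameter of norm at most $3\delta$. By \eqref{childbounds}, the orbit between them is within distance $R/8$ of the orbit of the corresponding $\phi(y)$. Working backwards, every vertex at depth $n$ therefore gives a true orbit of $nT$ steps.

Two different vertices give orbits which are at least $Re^{-\gamma T}/4$ apart at some step, in the block where their ancestors first differ. At the last multiple of $m$ up to that step they are at least $\Lambda^{-m}Re^{-\gamma T}/4$ apart. This resolution does not depend on $n$. Letting $n\to\infty$ in \eqref{count} gives $\htop(F)\ge mN(\Sigma-3\epsilon)$, which completes the proof of theorem \ref{th:main}.

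For $\sigma>1$, the continuous function $\Psi$ attains its maximum only at $u=1-\sigma^{-2}$. Theorem \ref{th:lyap} follows from this, \eqref{upper} and theorem \ref{th:main}.
\end{proof}

\begin{remark}
The orbits just constructed may form a set of Lebesgue measure zero. The argument does not show that a Lebesgue-typical orbit is chaotic for all time, and it does not exclude attracting cycles of long period. It also does not treat the continuous time model of \cite{FK16}, to which the pairing argument in lemma \ref{lem:uniform} does not apply.
\end{remark}

We now turn to proposition \ref{prop:closure}, for which we need two lemmas. For a polynomial $Q$ of degree at most $p$ on $\R^N$, let $\|Q\|_p$ be the least Euclidean norm of a tensor $A$ with $Q(x)=\langle A,(x,1)^{\otimes p}\rangle$. Clearly $\|QQ'\|_{p+p'}\le\|Q\|_p\|Q'\|_{p'}$. From now on put
\begin{equation*}
p=\ell+5,\qquad\kappa=K^3R^{1/2}.
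\end{equation*}
The first lemma shows that a sampled orbit can be separated by a polynomial from any given set of polynomial size. It allows a small perturbation $\chi$ at time $T$, which will represent the choice of a sample on the child. The maps are fixed and the only randomness is $\xi\sim N(0,I_N/N)$.

\begin{lemma}\label{lem:spread}
There is $\rho>0$, independent of $T$, such that the following holds on $\Omega_N$. Let $E$ be generic and $0<\delta_*\le1$. Let $\Phi:\R^N\to\B$ be $2$-Lipschitz, with $\|D\Phi-\delta_*P_E\|\le\kappa\delta_*$ on $|\xi|<2$. Define
\begin{equation*}
X_0=\Phi(\xi),\qquad X_{r+1}=f_{r+1}(X_r)+1_{r+1=T}\,\chi(X_0,\dots,X_{T-1}),
\end{equation*}
where $|\chi|\le1$ and $\chi$ is $\kappa$-Lipschitz for the norm $(\sum_{r<T}e^{2\gamma(T-r)}|X_r|^2)^{1/2}$. Let $t<2T$ satisfy $\delta_*\sigma^t\ge1$, and let $Y$ be a set of at most $N^{\ell+4}$ points. Then with probability $1-o(1)$, uniformly in these data:
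\begin{itemize}
\item[(a)] $|X_t-X_r|\ge2\rho$ for all $r<t$;
\item[(b)] there is a polynomial $Q$ vanishing on $Y$ with $\|Q\|_p\le C$ and $|Q(X_t)|\ge c$.
\end{itemize}
\end{lemma}
\begin{proof}
We isolate a part of $\xi$ whose effect just reaches a small constant size $\rho_1$ at time $t$. Put $\tau=\rho_1/(\delta_*\sigma^t)$ and write $\xi=\sqrt{1-\tau^2}\,\xi_0+\tau\zeta$, where $\xi_0,\zeta$ are independent copies of $\xi$. Condition on $\xi_0$, assuming as we may that $|\xi_0|\le1.1$. Then $|\xi|<2$ except with exponentially small probability. Let
\begin{equation*}
\bar X_r=\E_\zeta X_r\in\B,\qquad Z_r=X_r-\bar X_r,\qquad v_r=\tau\delta_*\sigma^r,
\end{equation*}
so that $v_t=\rho_1$. Write $\|\cdot\|_{L^2}$ for the root mean square Euclidean norm, and evaluate the Jacobians $J_r$ at the points $\bar X_r$.

Each $X_r$ is a bounded $C_T$-Lipschitz function of $\zeta$. By Gaussian concentration, $|Z_r|$ and $|X_t-X_r|$ are within $o(1)$ of their $L^2$ norms with probability $1-o(1)$. Define centred $C_T$-Lipschitz functions $e_r$ by
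\begin{equation*}
Z_0=v_0P_E\zeta+e_0,\qquad Z_{r+1}=J_rZ_r+e_{r+1}.
\end{equation*}
The hypothesis on $\Phi$ gives $\|e_0\|_{L^2}\le\kappa v_0+o(1)$. Taylor's formula at $\bar X_r$ and concentration give
\begin{equation}
\|e_{r+1}\|_{L^2}\le\Lambda\|Z_r\|_{L^2}^2+1_{r+1=T}\,\kappa\Big(\sum_{j<T}e^{2\gamma(T-j)}\|Z_j\|_{L^2}^2\Big)^{1/2}+o(1). \label{errors}
\end{equation}

These errors are amplified at the rate $\sigma$, and not at the worst case rate $\Lambda$. Indeed, by lemma \ref{lem:uniform}(a) and \eqref{triangle}, only $o(N)$ singular values of $\Pi_{j,r}$ exceed $2\sqrt{r-j+1}\,\sigma^{r-j}$. By the Gaussian Poincar\'e inequality, each coordinate of $e_j$ in any fixed orthonormal basis has variance at most $C_T/N$. The exceptional directions therefore contribute $o(1)$, and
\begin{equation}
\|\Pi_{j,r}e_j\|_{L^2}\le2\sqrt{r-j+1}\,\sigma^{r-j}\|e_j\|_{L^2}+o(1). \label{amplify}
\end{equation}

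Let $r\le t$ and suppose that $\|Z_j\|_{L^2}\le2v_j$ for all $j<r$. Sum \eqref{amplify} over $j$, using \eqref{errors}, $e^\gamma\le\sigma^{1/4}$ and $\sigma^{r-j}v_j^2=v_r^2\sigma^{j-r}$. This gives
\begin{equation}
\|Z_r-v_0\Pi_{0,r}P_E\zeta\|_{L^2}\le C(\rho_1+\kappa\sqrt T)v_r+o(1), \label{linear}
\end{equation}
where $C$ depends only on $\sigma$ and $\Lambda$. Choose $\rho_1$ small and $T$ large so that the right-hand side is at most $c_0v_r/4$. Since $\|v_0\Pi_{0,r}P_E\zeta\|_{L^2}\le v_r+o(1)$, the induction continues and \eqref{linear} holds for all $r\le t$. Combining it with \eqref{generic}, we find
\begin{equation*}
\|Z_t\|_{L^2}\ge\tfrac12c_0\rho_1,\qquad\|X_t-X_r\|_{L^2}\ge\|Z_t-Z_r\|_{L^2}\ge\tfrac12c_0\rho_1.
\end{equation*}
With $\rho=c_0\rho_1/8$, concentration gives (a), and also $|Z_t|\ge2\rho$.

For (b), let $V$ be the span of the tensors $(x-\bar X_t)^{\otimes p}$ with $x\in Y$. Let $Z_t'$ be an independent copy of $Z_t$. Given $Z_t'$, the scalar product $\langle Z_t,Z_t'\rangle$ is a centred $C_T$-Lipschitz function of $\zeta$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt scalar product yields
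\begin{equation*}
\E|P_VZ_t^{\otimes p}|^2\le(\dim V)^{1/2}\big(\E\langle Z_t,Z_t'\rangle^{2p}\big)^{1/2}\le C_TN^{(\ell+4-p)/2}=o(1).
\end{equation*}
Put $A=(I-P_V)Z_t^{\otimes p}$ and $Q(x)=\langle A,(x-\bar X_t)^{\otimes p}\rangle$. Then $Q$ vanishes on $Y$ and $\|Q\|_p\le C$, while $Q(X_t)=|A|^2\ge\rho^{2p}$ with probability $1-o(1)$.
\end{proof}

In the second lemma the points are fixed and the maps are random. Here \eqref{macro} and (G1)--(G3) are read as conditions on a sequence of matrices $J_0,\dots,J_{T-1}$.

\begin{lemma}\label{lem:fresh}
Let $x_0,\dots,x_{T-1}$ and a set $Y'$ of at most $T$ further points lie in $\B$, all at mutual distances at least $\rho/2$. Let $Y$ be a finite set. Suppose that for each $t$ some polynomial $Q_t$ vanishes on $Y$ and satisfies $\|Q_t\|_p\le C$ and $|Q_t(x_t)|\ge c$. Condition on the values of the maps at the $x_t$, and on any collection of their derivatives of orders $0,\dots,\ell$ at points of $Y\cup Y'$. Then for any $k$-plane $E_0$, the conditional probability that the matrices $J_t=Df_{t+1}(x_t)$ satisfy \eqref{macro} but violate one of (G1)--(G3) with $n=1$ is at most $2T^2e^{-N}$.
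\end{lemma}
\begin{proof}
We first show that the conditional law has the form
\begin{equation}
J_t=A_t+\epsilon_TN^{-1/2}G_t,\qquad\epsilon_T=e^{-T^{2/3}}, \label{fresh}
\end{equation}
where the $G_t$ are independent standard Gaussian matrices, independent of $(A_t)$.

Let $\mathcal H$ be the reproducing kernel Hilbert space of the kernel $\int e^{-a|x-y|^2/2}\nu(da)$. Choose a compact interval $\mathcal I\subset(0,\infty)$ with $\nu(\mathcal I)>0$, and put $\omega(x)=\int_{\mathcal I}e^{-a|x|^2/2}\nu(da)$. For $a\in\mathcal I$, comparison of Taylor coefficients shows that $C^nn!\,e^{a\langle x,y\rangle}-(1+\langle x,y\rangle)^n$ is a positive definite kernel. Multiply by $e^{-a(|x|^2+|y|^2)/2}$ and integrate over $\mathcal I$. By the comparison and sum rules for reproducing kernels \cite{Aro50},
\begin{equation}
\|\omega Q\|_{\mathcal H}\le C^{n+1}\sqrt{n!}\,\|Q\|_n \label{rkhs}
\end{equation}
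for every polynomial $Q$ of degree at most $n$.

Consider the unit vectors $\hat x=(x,1)/|(x,1)|$, where $x$ ranges over $Y'$ and the $x_t$. Their mutual scalar products are at most $1-c$ in modulus. With $q=\lceil\sqrt T\rceil$, the Gram matrix of the tensors $\hat x^{\otimes q}$ is therefore at least $\frac12I$. The dual basis gives polynomials $Q_t'$ with $\|Q_t'\|_q\le\sqrt2$ and $Q_t'(x_t)\ge1$, vanishing at all the other points of this collection. For $u\in\R^N$ put
\begin{equation*}
h_{t,u}(x)=\frac{\omega(x)}{\omega(x_t)}\left(\frac{Q_t(x)Q_t'(x)}{Q_t(x_t)Q_t'(x_t)}\right)^{\ell+1}\langle x-x_t,u\rangle.
\end{equation*}
This function vanishes at $x_t$ and has gradient $u$ there. Its derivatives of orders $0,\dots,\ell$ vanish on $Y\cup Y'$ and at every other $x_r$. Its polynomial factor has degree $O(\sqrt T)$, so \eqref{rkhs} gives $\|h_{t,u}\|_{\mathcal H}\le e^{C\sqrt T\log T}|u|$.

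The conditional variance of a linear functional $\mathcal L$ of $\sqrt Nf_{l,i}$ is the supremum of $\mathcal L(h)^2/\|h\|_{\mathcal H}^2$ over those $h\in\mathcal H$ on which the conditioning functionals vanish. Apply this to $\mathcal L(h)=\sum_t\langle u_t,\nabla h(x_t)\rangle$ and $h=\sum_th_{t,u_t}$. The conditional variance is at least $\epsilon_T^2\sum_t|u_t|^2$. The components $f_{l,i}$ remain independent under the conditioning, and \eqref{fresh} follows.

Now condition on $(A_t)$ as well, and fix $r<t$. Let $V_\pm$ be spanned by the top $k\pm b$ right singular vectors of $\Pi_{r+1,t}$. These spaces and $E_r$ do not depend on $G_r$. Hence each of
\begin{equation*}
M_+=P_{V_+}J_r|_{E_r},\qquad M_-=\big(P_{V_-}J_r|_{E_r}\big)^\tp
\end{equation*}
is, given the other $G_j$, a fixed matrix plus $\epsilon_TN^{-1/2}$ times a standard Gaussian matrix. Each has $n_1\ge k$ rows and $n_1-b$ columns. Put $\tau=\epsilon_T^{3/\beta}$. For a unit vector $u$, the Gaussian density bound gives $\mathbb P(|M_\pm u|\le2\tau)\le(C\tau/\epsilon_T)^{n_1}$. Using a $\tau/\Lambda$-net of the sphere,
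\begin{equation*}
\mathbb P\big(\|M_\pm\|\le\Lambda,\ s_{\min}(M_\pm)\le\tau\big)\le(3\Lambda/\tau)^{n_1-b}(C\tau/\epsilon_T)^{n_1}\le(C/\epsilon_T)^N\tau^b\le e^{-N}.
\end{equation*}

It remains to check (G1)--(G3), assuming \eqref{macro} and that all these smallest singular values exceed $\tau$. Note that $C/\tau\le K$. For $u\in E_r$ we have $|\Pi_{r,t}u|\ge\tau s_{k+b}(\Pi_{r+1,t})|u|$, which gives (G1). For $r=0$ and $t=T$, the range of $M_+$ has codimension $b$ in $V_+$. Interlacing gives $s_i(\Pi_{0,T}|_{E_0})\ge\tau s_{i+b}(\Pi_{1,T})$ for $i\le k$, and hence (G3).

Finally, for any unit vector $w$ there is $u\in E_r$ with $|u|\le1/\tau$ and $w-J_ru\perp V_-$. Since $\Pi_{r+1,t}J_ru\in E_t$,
\begin{equation*}
|(I-P_t)\Pi_{r+1,t}w|\le(1+\Lambda/\tau)\,s_{k-b+1}(\Pi_{r+1,t}).
\end{equation*}
Multiplying on the right by $J_r$ gives (G2).
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:closure}]
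We start with (ii). Fix $\phi\in\mathcal N$, over the plane $E$. A \emph{trial} consists of a sample $y=\delta P_E\xi$ of $\phi$, with orbit $x_0,\dots,x_T$, followed, if $y$ is good, by an independent sample $\delta P_T\xi'$ of $\phi_y^{[\ell]}$. Denote the orbit of the second sample by $x_0',\dots,x_{T-1}'$.

We first check that lemma \ref{lem:spread} applies. Work on $\Omega_N$, fix $|\xi'|\le2$, and for good $y$ put $\chi(y)=\phi_y(\delta P_T\xi')-x_T$. Then $|\chi|\le3\delta$. If $y,\tilde y$ are good and their orbits are at distance $d$, we claim that
\begin{equation}
|\chi(y)-\chi(\tilde y)|\le CRd. \label{kick}
\end{equation}
For $d\ge R/4$ this is clear, since $\delta=R^2$. Otherwise \eqref{sheet} gives $\tilde x_T=\phi_y(w)$ with $|w|\le d$, and then $\tilde E_T=D\phi_y(w)E_T$. Thus $\|\tilde P_T-P_T\|\le CR^{-1/2}d$ by \eqref{cauchy}. The point $\phi_{\tilde y}(\delta\tilde P_T\xi')$ is the end of an orbit within distance $2K^2\delta$ of $(\tilde x_t)$, and so within $R/2$ of $(x_t)$. Applying \eqref{sheet} again,
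\begin{equation*}
\chi(\tilde y)=\phi_y(w+\Delta)-\phi_y(w),\qquad\Delta=P_T\chi(\tilde y).
\end{equation*}
Since $\tilde P_T\chi(\tilde y)=\delta\tilde P_T\xi'$, we have $|\Delta-\delta P_T\xi'|\le CR^{-1/2}d\delta$. Comparing with $\chi(y)=\phi_y(\delta P_T\xi')-\phi_y(0)$ and using \eqref{cauchy}, we get $|\chi(y)-\chi(\tilde y)|\le CR^{-1/2}d\delta$. This proves \eqref{kick}.

So $\chi$ is a function of the good orbits $(x_0,\dots,x_{T-1})$ which is $\kappa$-Lipschitz for the norm in lemma \ref{lem:spread}. Extend it to all sequences by Kirszbraun's theorem, and project its values on the unit ball. Take $\delta_*=\delta$ and $\Phi(\xi)=\phi(\delta P_E\xi)$, with $\xi$ first retracted to the ball of radius two. If $E$ is generic, the lemma applies to all times $T\le t<2T$, because $\delta\sigma^T\ge1$. When $y$ is good we have $X_t=x_t$ for $t<T$. We also have $|X_{T+t}-x_t'|\le\Lambda^T\eta$, the error coming from the Taylor truncation.

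Now perform $L=N^{\ell+3}$ independent trials with the same maps. In a given trial let $Y$ be the set of all points visited in earlier trials, so that $\#Y\le2TL\le N^{\ell+4}$. Call the trial \emph{regular} if:
\begin{itemize}
\item $y$ is good, $|\xi'|\le2$, and the points $x_t,x_t'$ with $t<T$ lie in $\B$;
\item each $x_t'$ is at distance at least $\rho$ from all the other such points;
\item for each $t$, some polynomial vanishing on $Y$ has $\|Q_t\|_p\le C$ and $|Q_t(x_t')|\ge c/2$, with the constants of lemma \ref{lem:spread}(b).
\end{itemize}
A polynomial with $\|Q\|_p\le C$ is Lipschitz on $\B$ with a constant independent of $T$ and $N$, so the error $\Lambda^T\eta$ is harmless. We conclude that if $\Omega_N$ holds and $E$ is generic then, given the maps and the earlier trials,
\begin{equation}
\mathbb P(y\text{ is good but the trial is not regular})=o(1). \label{regular}
\end{equation}
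Say that a trial \emph{fails} if it is regular and the Jacobians along $(x_t')$ satisfy \eqref{macro} but violate one of (G1)--(G3) with $n=1$. We estimate in two ways the probability that all $L$ trials fail.

First we average over the maps, revealing them as the trials proceed. In each trial, reveal their derivatives of orders $0,\dots,\ell$ at $x_0,\dots,x_{T-1}$, one point after another. These determine whether $y$ is good. They also determine $\phi_y^{[\ell]}$, because the germ of $\phi_y$ is $f^T\phi$ composed with a local inverse of $P_T(f^T\phi-x_T)$. This description defines the trial even outside $\Omega_N$. Next reveal the values along $(x_t')$, and finally the Jacobians there.

Every point is determined by previously revealed data and by the independent vectors $\xi,\xi'$. Hence the conditional law of the maps at each stage is the Gaussian law obtained by treating the points as fixed. Regularity and the initial plane of the second block are known before its Jacobians are revealed. In a regular trial the points $x_0,\dots,x_{T-1}$ are $\rho/2$-separated by (G4), so lemma \ref{lem:fresh} applies to the points $x_t'$ with $Y'=\{x_0,\dots,x_{T-1}\}$. For large $N$, each trial thus fails with conditional probability at most $1/1000$, and
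\begin{equation}
\mathbb P(\text{all trials fail})\le1000^{-L}. \label{annealed}
\end{equation}

Second, let $\mathcal F_\phi$ be the event that $\Omega_N$ holds, $E$ is generic and \eqref{closure} is false. Fix maps in $\mathcal F_\phi$. In each trial, with probability more than $1/100$, the first sample is good and the second is not very good. If such a trial is regular then it fails, since (G4) is part of regularity and \eqref{macro} holds on $\Omega_N$. By \eqref{regular}, each trial therefore fails with probability at least $1/200$ given the earlier ones. Comparison with \eqref{annealed} yields
\begin{equation*}
\mathbb P(\mathcal F_\phi)\le200^L\cdot1000^{-L}=5^{-L}.
\end{equation*}
Summing over $\phi\in\mathcal N$ and using \eqref{net} proves (ii).

For (i), let $A=\Pi_{-T,0}$ with all Jacobians evaluated at the origin, and let $E$ be spanned by its top $k$ left singular vectors. On $\Omega_N$, \eqref{macro} and lemma \ref{lem:generic} show that $E$ is generic, as is any plane whose projection is within $\eta$ of $P_E$. Consider the block $(P_E\xi+\delta P_E\xi',E)$, with $\xi,\xi'$ independent as before. Given $\xi'$, apply lemma \ref{lem:spread} with $\delta_*=1$, $\chi=0$ and $Y=\{0\}$. With probability $1-o(1)$, the orbit satisfies (G4) with $n=1$ and the hypotheses of lemma \ref{lem:fresh} with $Y'$ empty.

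Reveal the Jacobians at the origin and then the values along the orbit. Lemma \ref{lem:fresh} shows that the block is very good with probability $1-o(1)$, averaged over the maps, $\xi$ and $\xi'$. Hence, with probability tending to one, there is $|\xi|\le2$ for which the tight disc $w\mapsto P_E\xi+w$ has $\mathsf p^*\ge0.9$. By \eqref{net} and \eqref{transfer}, a member of $\mathcal N$ which is $\eta$-close to it is alive.
\end{proof}

\end{document}
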